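# Isomorphisms of coronas of stable rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all isomorphisms between the coronas $M(A)/A$ of stable $\sigma$-unital rings. Up to an inner automorphism, each of them is induced by an isomorphism of the rings themselves. The rings may have any cardinality, and no additional set-theoretic axiom is used, although the analogous statement for $C^*$-algebras is false under the continuum hypothesis. In particular, the suspension $\Sigma R$, the ring of row-and-column-finite matrices modulo finitary matrices, determines an arbitrary unital ring $R$ up to Morita equivalence, and its outer automorphism group is the Picard group of $R$. We also describe the derivations of stable coronas and decide when two suspensions have isomorphic groups of units.

## Introduction

It is a classical problem to decide how much of a unital ring $R$ can be read off from a ring of infinite matrices over $R$. For the three standard rings of $\mathbb N\times\mathbb N$-matrices, the answer is the Morita equivalence class of $R$. This is due to W. Stephenson [St] for the ring $M_\infty(R)$ of finitary matrices, to V. Camillo [Ca] for row-finite matrices, and to J. Haefner, Á. del Río and J. J. Simón [HRS] for the ring $\Gamma R$ of matrices with finitary rows and columns.

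Here we solve the problem for the quotient $\Sigma R=\Gamma R/M_\infty(R)$. This ring, the suspension of $R$, is used to deloop algebraic $K$-theory [Wa]. The difficulty is that the matrix units, which locate $R$ inside $\Gamma R$, vanish in $\Sigma R$.

The suspension is an example of a corona $Q(A)=M(A)/A$, where $M(A)$ is the multiplier ring of $A$. For $C^*$-algebras, the corresponding problem has a long history. S. Sakai [Sa] asked whether a simple nonunital $C^*$-algebra is determined by its corona. L. Brown, R. Douglas and P. Fillmore [BDF] asked whether the Calkin algebra has outer automorphisms, and whether one of them can reverse the Fredholm index. Under the continuum hypothesis the Calkin algebra has outer automorphisms [PW], and the corona of every nonzero separable stable $C^*$-algebra has nontrivial automorphisms [CF]. Forcing axioms exclude such maps [F1], [Vi]. That the index is always preserved was proved only recently [F2].

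Our main result answers the ring-theoretic forms of these questions for all stable $\sigma$-unital rings: every isomorphism of coronas comes, up to an inner automorphism, from an isomorphism of the rings. Set theory plays no role in the answer. For countable rings, it follows that every such isomorphism has a continuous lifting, which settles the general rigidity question of [FGVV, Section 1] for this class of quotients.

The results are stated in Section 1 as Theorems 1.1 and 1.2, and are illustrated in Section 2. The proof of Theorem 1.1 has two parts. In Section 4 we show that an isomorphism of coronas respects infinite sums of diagonal idempotents, by encoding each sum in finitely many equations. In Section 5 we recover $M(A)$ as a centralizer in $Q(A)$. Suspensions are treated in Section 6, and derivations and groups of units in Section 7.

Stability cannot simply be omitted, see Example 2.5. We do not decide what happens for simple rings which are not stable, and we make no new claim about $C^*$-algebras.

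Besides the matrix theorems above, the closest precedent known to us is the theorem of J. Truss [Tr] that every automorphism of the infinite symmetric group modulo finitary permutations is induced by an almost permutation. Lemma 3.2 below is an algebraic relative of the Johnson–Parrott theorem [JP], Lemma 3.3 is an Eilenberg swindle, and the series in Section 4 have the shape of G.-C. Rota's model of an operator [Ro].

## 1. Background and statement of the main results

Rings are associative and need not be unital. We put $\mathbb N=\{0,1,2,\dots\}$, and "almost all" means all but finitely many. A matrix, row or column is *finitary* if almost all of its entries vanish. For a unit $g$ we write $\mathrm{Ad}\,g$ for the map $z\mapsto gzg^{-1}$.

A ring $A$ is *$\sigma$-unital* if it contains elements $u_0,u_1,\dots$ such that each $a\in A$ satisfies $u_na=au_n=a$ for almost all $n$. A *multiplier* $x$ of such a ring is a pair of additive maps $a\mapsto xa$, $a\mapsto ax$ from $A$ to $A$ with $(ax)b=a(xb)$. The multipliers form a unital ring $M(A)$ containing $A$ as an ideal, and $x$ is determined by either of its two maps; see for instance [AP]. The *corona* of $A$ is
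$$Q(A)=M(A)/A,$$
and $[x]$ denotes the class of $x$ in $Q(A)$.

An isomorphism $\theta\colon A\to B$ extends uniquely to an isomorphism $M(A)\to M(B)$, again denoted by $\theta$. It therefore induces an isomorphism $Q(\theta)\colon Q(A)\to Q(B)$. We set
$$\mathrm{Out}\,A=\mathrm{Aut}\,A\,/\,\{\mathrm{Ad}\,h\mid h\in M(A)^\times\}.$$
For unital $A$ this is the usual outer automorphism group.

A $\sigma$-unital ring is *stable* if it is isomorphic to the ring $M_\infty(A_0)$ of finitary $\mathbb N\times\mathbb N$-matrices over some ring $A_0$. If $R$ is unital, then $M_\infty(R)$ is stable and $\sigma$-unital, its multiplier ring is $\Gamma R$, and its corona is $\Sigma R$. We impose no bound on the number of nonzero entries in a row or column of a matrix in $\Gamma R$, nor on the number of distinct entries.

**Theorem 1.1.** *Let $A$ and $B$ be stable $\sigma$-unital rings.*

a) *Every ring isomorphism $\Phi\colon Q(A)\to Q(B)$ has the form $\Phi=\mathrm{Ad}\,g\circ Q(\theta)$, where $\theta\colon A\to B$ is an isomorphism and $g\in Q(B)^\times$.*

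b) *For $\theta\in\mathrm{Aut}\,A$, the automorphism $Q(\theta)$ is inner if and only if $\theta=\mathrm{Ad}\,h$ for some $h\in M(A)^\times$.*

*Consequently, $Q(A)\cong Q(B)$ if and only if $A\cong B$, and $\mathrm{Out}\,Q(A)\cong\mathrm{Out}\,A$.*

For a unital ring $R$, let $\mathrm{Pic}\,R$ be the group of isomorphism classes of invertible $R$–$R$-bimodules. The two actions of the center are not required to agree.

**Theorem 1.2.** *For unital rings $R$ and $R'$ the following conditions are equivalent:*

i) *$R$ and $R'$ are Morita equivalent;*

ii) *$\Sigma R$ and $\Sigma R'$ are isomorphic;*

iii) *$\Sigma R$ and $\Sigma R'$ are Morita equivalent.*

*Moreover, $\mathrm{Pic}\,\Sigma R\cong\mathrm{Out}\,\Sigma R\cong\mathrm{Pic}\,R$.*

**Remark 1.3.** Let $\gamma,\gamma'\in M(B)$ represent $g,g^{-1}$. Then $z\mapsto\gamma\,\theta(z)\,\gamma'$ is an additive lifting of $\Phi$. It is continuous for pointwise convergence of multipliers, $A$ and $B$ being discrete. For countable rings, this topology on the multiplier rings is Polish.

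## 2. Examples

The first four examples are applications of the two theorems. The fifth shows the role of stability.

**2.1. The case of a division ring.** Let $D$ be a division ring. Then $\Gamma D$ is the ring of operators admitting an adjoint for the standard pairing of two countable-dimensional spaces, as in G. Mackey's theory [Ma], and $\Sigma D$ is an algebraic Calkin algebra. We obtain that $\Sigma D\cong\Sigma D'$ only if $D\cong D'$.

Since $\mathrm{Pic}\,D=\mathrm{Out}\,D$, every automorphism of $\Sigma D$ is an inner automorphism composed with an automorphism of $D$ applied entrywise. Units of $\Sigma D$ are represented by Fredholm operators, and both kinds of automorphisms preserve their index. Hence no automorphism takes the class of the unilateral shift to its inverse.

**2.2. The case of iterated suspensions.** By induction, $\Sigma^nR\cong\Sigma^nR'$ for some $n\geq1$ if and only if $R$ and $R'$ are Morita equivalent, and $\mathrm{Out}\,\Sigma^nR\cong\mathrm{Pic}\,R$. Thus all automorphisms of $\Sigma^n\mathbb Z$ are inner. For a Dedekind domain $R$, the group $\mathrm{Out}\,\Sigma^nR$ is the semidirect product of the ideal class group and $\mathrm{Aut}\,R$.

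**2.3. The case of purely infinite simple rings.** A $\sigma$-unital purely infinite simple ring is either unital or stable [GP]. Hence two nonunital rings of this kind are isomorphic as soon as their coronas are. This answers the ring-theoretic form of Sakai's question for these rings.

**2.4. The $p$-adic case.** Consider the ring of matrices over $\mathbb Z_p$ in which each row and each column tends to zero. Let $\mathcal Q$ be its quotient by the closed ideal of matrices which are finitary modulo every $p^n$. Then $\mathcal Q$ is $p$-adically complete, and $\mathcal Q/p^n\mathcal Q=\Sigma(\mathbb Z/p^n)$.

By Theorem 1.2, an automorphism of $\mathcal Q$ reduces modulo $p^n$ to some $\mathrm{Ad}\,g_n$. The unit $g_n$ is unique up to a factor in $(\mathbb Z/p^n)^\times$, by Lemma 3.2 below. These factors lift, so the $g_n$ can be chosen compatibly. Therefore all automorphisms of $\mathcal Q$ are inner.

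**2.5. A case without stability.** Let $K$ and $L$ be the algebraic closures of $\mathbb Q$ and $\mathbb Q(t)$, and put $A=\bigoplus_{\mathbb N}K$, $B=\bigoplus_{\mathbb N}L$. Their coronas are the reduced powers of $K$ and $L$ over the Fréchet filter. These are elementarily equivalent [FV], are $\aleph_1$-saturated [JO], and have cardinality $2^{\aleph_0}$. So they are isomorphic under the continuum hypothesis. However, not even $M_\infty(A)$ and $M_\infty(B)$ are isomorphic, as one sees from their minimal ideals.

## 3. More background

Let $A$ be $\sigma$-unital. A countable family $(x_i)$ in $M(A)$ is *left null* if for each $a\in A$ we have $ax_i=0$ for almost all $i$. It is *right null* if the same holds for $x_ia$, and *summable* if it is both left and right null. A summable family has a sum in $M(A)$, defined by $(\sum x_i)a=\sum x_ia$ and $a(\sum x_i)=\sum ax_i$.

The following rules are immediate from the definitions.

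- If $(x_i)$ is left null, so is $(cx_ic_i)$ for any $c,c_i\in M(A)$. If $(y_i)$ is right null, so is $(c_iy_ic)$. In particular, $(x_ic_iy_i)$ is then summable.
- Sums of summable families may be regrouped, and may be multiplied termwise by a fixed multiplier.
- If $(x_i)$ and $(y_j)$ are summable, so is $(x_iy_j)_{i,j}$, and its sum is $(\sum x_i)(\sum y_j)$.

A *frame* of $A$ is a sequence of pairs $(s_n,t_n)_{n\in\mathbb N}$ in $M(A)$ such that $t_ms_n=\delta_{mn}$ and the idempotents $e_n=s_nt_n$ are summable with sum $1$. Then $(s_n)$ is left null and $(t_n)$ is right null. A stable ring has a frame: partition $\mathbb N$ into infinitely many infinite sets, let $s_n$ be the $0$–$1$ matrix of a bijection of $\mathbb N$ onto the $n$-th set, and let $t_n$ be its transpose.

Given a frame, we set, for $I\subseteq\mathbb N$ and $z\in M(A)$,
$$e_I=\sum_{n\in I}e_n,\qquad S=\sum_ns_{n+1}t_n,\qquad T=\sum_ns_nt_{n+1},\qquad\Delta(z)=\sum_ns_nzt_n.$$
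The map $\Delta$ is a unital ring homomorphism whose image commutes with $S$, $T$ and all $e_I$. We have
$$TS=1,\qquad P_n:=S^nT^n=\sum_{j\geq n}e_j,$$
and the family $(P_n)$ is summable.

**Lemma 3.1.** a) *Let $(z_n)$ be summable in $M(A)$. If $\sum_{n\in I}z_n\in A$ for every $I\subseteq\mathbb N$, then $z_n=0$ for almost all $n$.*

b) *Let $(z_{kl})$ be summable in $M(A)$. If $\sum_{k\in I,\,l\in J}z_{kl}\in A$ for all $I,J\subseteq\mathbb N$, then $z_{kl}=0$ for almost all $(k,l)$.*

*Proof.* a) Each $z_n$ lies in $A$. Suppose infinitely many are nonzero. Choose $n_1,m_1,n_2,m_2,\dots$ in this order, so that both sequences increase, $z_{n_j}\neq0$, and
$$u_{m_i}z_{n_j}=z_{n_j}\ \text{ for } j\leq i,\qquad u_{m_i}z_{n_j}=0\ \text{ for } j>i.$$
The sum $z=\sum_jz_{n_j}$ lies in $A$. Hence $z=u_{m_i}z=\sum_{j\leq i}z_{n_j}$ for almost all $i$, which contradicts $z_{n_j}\ne0$.

b) By a), the rows and columns of the array $(z_{kl})$ are finitary. Suppose the array has infinitely many nonzero entries. We choose pairs $(k_i,l_i)$ recursively with $z_{k_il_i}\neq0$ and $z_{k_il_j}=z_{k_jl_i}=0$ for $j<i$. This is possible because each step excludes only finitely many rows and columns. The $k_i$ are distinct, and so are the $l_i$. Every subsum of the family $(z_{k_il_i})_i$ is then a sum over a rectangle, so it lies in $A$. This contradicts a). $\square$

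**Lemma 3.2.** *Fix a frame of $A$. The map $z\mapsto[\Delta(z)]$ is an isomorphism of $M(A)$ onto the centralizer in $Q(A)$ of the elements $[S]$ and $[e_I]$, $I\subseteq\mathbb N$. The quotient map identifies the center of $M(A)$ with the center of $Q(A)$.*

*Proof.* If $\Delta(z)\in A$, then $z=t_n\Delta(z)s_n=0$ for large $n$. So the map is injective.

Let $[w]$ lie in the centralizer. Apply Lemma 3.1 a) to the family $(we_n-e_nw)$. Its members lie in $A$ and almost all vanish. Therefore
$$w-\sum_ne_nwe_n=\sum_n(we_n-e_nw)e_n\in A,$$
and we may assume $w=\sum s_nw_nt_n$ with $w_n\in M(A)$. As $wS-Sw\in A$, the elements
$$w_{n+1}-w_n=t_{n+1}(wS-Sw)s_n$$
lie in $A$ and almost all vanish. If $z$ is the eventual value of $w_n$, then $[w]=[\Delta(z)]$.

In particular, a central element of $Q(A)$ has the form $[\Delta(z)]$, and $z$ is central by injectivity. For central $z$ we have $\Delta(z)=z$. This gives the last assertion. $\square$

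**Lemma 3.3.** *Suppose $A$ has a frame. Let $E\in M(A)$ be an idempotent with $[\alpha E\beta]=1$ for some $\alpha,\beta\in M(A)$. Then there are $p,q\in M(A)$ with $qp=1$ and $pq=E$.*

*Proof.* Put $M=M(A)$. For large $n$ we have $t_n\alpha E\beta s_n=1$. Hence $EM\cong M\oplus FM$ as right $M$-modules, for some idempotent $F\in M$. Now
$$\Delta(F)=s_0Ft_0+S\Delta(F)T$$
is a sum of orthogonal idempotents equivalent to $F$ and to $\Delta(F)$. Thus $\Delta(F)M\cong FM\oplus\Delta(F)M$. Adding $(1-\Delta(F))M$ to both sides, we get $M\cong FM\oplus M\cong EM$. This is the claim. $\square$

## 4. Proof of Theorem 1.1: the diagonal idempotents

In this section and the next we fix an isomorphism $\Phi\colon Q(A)\to Q(B)$ and a frame $(s_n,t_n)$ of $A$, and keep the notation of Section 3. We also fix a frame $(\sigma_n,\tau_n)$ of $B$. The objects attached to it are denoted by $f_n$, $f_I$, $S_B$, $T_B$, $\Delta_B$. Note that $\sigma_n=S_B^n\sigma_0$ and $\tau_n=\tau_0T_B^n$.

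**Proposition 4.1.** *There is a summable family $(E_n)$ in $M(B)$ such that*
$$\Phi([e_I])=\Big[\sum_{n\in I}E_n\Big]\quad\text{for all }I\subseteq\mathbb N.$$

*Proof. Step 1. Two blockwise nilpotent multipliers.* In $M(A)$ put
$$x=S\Delta(T),\qquad y=T\Delta(S),\qquad d_m=\sum_{j+k=m}s_je_kt_j.$$
The $d_m$ are orthogonal idempotents, summable with sum $1$. We have
$$xs_js_{k+1}=s_{j+1}s_k,\quad xs_js_0=0,\qquad ys_{j+1}s_k=s_js_{k+1},\quad ys_0s_k=0.$$
Consequently,
$$wd_m=d_mw,\qquad w^{m+1}d_m=0\qquad\text{for }w\in\{x,y\}.\tag{1}$$
Moreover,
$$x^ny^n=S^nT^n\Delta(T^nS^n)=P_n.\tag{2}$$
We fix once and for all representatives $x',y'\in M(B)$ of $\Phi([x])$ and $\Phi([y])$.

*Step 2. Encoding an infinite sum by equations.* Let $\lambda=(\lambda_n)$ be a sequence of integers, and put $\Lambda=\sum\lambda_nf_n\in M(B)$. Choose $\hat\sigma_0,\hat\tau_0,\hat S,\hat T,\hat\Lambda\in M(A)$ whose classes are mapped by $\Phi$ to the classes of $\sigma_0,\tau_0,S_B,T_B,\Lambda$. Set
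$$\hat\sigma_n=\hat S^n\hat\sigma_0,\qquad\hat\tau_n=\hat\tau_0\hat T^n.$$
Since $\tau_n\Lambda\sigma_l=\delta_{nl}\lambda_n$, we have
$$a_{nl}:=\hat\tau_n\hat\Lambda\hat\sigma_l-\delta_{nl}\lambda_n\in A.$$

We do not know that $(\hat\sigma_n)$ is left null or that $(\hat\tau_n)$ is right null. To make up for this, choose integers $r(0)<r(1)<\cdots$ such that for all $n,l\leq m$
$$t_{r(m)}\hat\tau_nu_m=0,\qquad u_m\hat\sigma_ns_{r(m)}=0,\qquad t_{r(m)}a_{nl}=a_{nl}s_{r(m)}=0.\tag{3}$$
This is possible, as for each $m$ only finitely many elements of $A$ have to be annihilated. Put
$$v=\sum_md_mt_{r(m)},\qquad\tilde v=\sum_ms_{r(m)}d_m,$$
so that $v\tilde v=1$. For $w\in\{x,y\}$ define
$$Y=\sum_{n\leq m}x^nd_mt_{r(m)}\hat\tau_n,\qquad Z(w)=\sum_{n\leq m}\hat\sigma_ns_{r(m)}d_mw^n,$$
where the sums run over all pairs $(n,m)$ with $n\le m$.

The first family is left null because $x^nd_m=d_mx^n$. It is right null by (3), because any $a\in A$ equals $u_ma$ for almost all $m$. The second family is summable by the symmetric argument. From (1) we obtain
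$$Y=v\hat\tau_0+xY\hat T,\qquad Z(w)=\hat\sigma_0\tilde v+\hat SZ(w)w.\tag{4}$$

The product $Y\hat\Lambda Z(y)$ is the sum, over $n\leq m$ and $l\leq k$, of the terms
$$x^nd_m\,t_{r(m)}(\delta_{nl}\lambda_n+a_{nl})s_{r(k)}\,d_ky^l.$$
Here $t_{r(m)}a_{nl}s_{r(k)}=0$, by (3) applied to the larger of $m$ and $k$. So only the terms with $n=l$ and $m=k$ remain. By (1) and (2),
$$Y\hat\Lambda Z(y)=\sum_n\lambda_n\sum_{m\geq n}x^nd_my^n=\sum_n\lambda_nP_n.\tag{5}$$

*Step 3. Transport of the equations to $M(B)$.* Choose representatives $Y',Z(w)',v',\tilde v'\in M(B)$ of the images under $\Phi$ of $[Y],[Z(w)],[v],[\tilde v]$. By (4) there are $b,b_w\in B$ with
$$Y'=v'\tau_0+x'Y'T_B+b,\qquad Z(w)'=\sigma_0\tilde v'+S_BZ(w)'w'+b_w.$$
The family $Y_n=Y'\sigma_n$ is left null, and the family $Z_n(w)=\tau_nZ(w)'$ is right null. They satisfy
$$Y_0=v'+b\sigma_0,\qquad Y_{n+1}=x'Y_n+b\sigma_{n+1},\tag{6}$$
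$$Z_0(w)=\tilde v'+\tau_0b_w,\qquad Z_{n+1}(w)=Z_n(w)w'+\tau_{n+1}b_w.\tag{7}$$
The error terms $b\sigma_n$ and $\tau_nb_w$ lie in $B$, and almost all of them vanish.

Set $G^\lambda_n=Y_nZ_n(y)$. This family is summable. By (6), (7) and the equality $x^nv\tilde vy^n=P_n$,
$$[G^\lambda_n]=\Phi([P_n])\ \text{ for all }n,\qquad G^\lambda_{n+1}=x'G^\lambda_ny'\ \text{ for almost all }n.\tag{8}$$
Applying $\Phi$ to (5) gives
$$\Phi\Big(\Big[\sum_n\lambda_nP_n\Big]\Big)=[Y'\Lambda Z(y)']=\Big[\sum_n\lambda_nG^\lambda_n\Big].\tag{9}$$

*Step 4. Independence of $\lambda$.* We first find $c\in B$ such that
$$\text{the family }\big((1-c)x'^{\,n}\big)_n\text{ is right null.}\tag{10}$$
Use (7) with $w=x$ and any one $\lambda$. Choose $u\in B$ with $(1-u)\tau_nb_x=0$ for all $n$. By induction,
$$(1-u)Z_n(x)=(1-u)\tilde v'x'^{\,n}.$$
Since $v\tilde v=1$, the element $c=1-v'(1-u)\tilde v'$ lies in $B$. Then $(1-c)x'^{\,n}=v'(1-u)Z_n(x)$, and (10) follows.

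Now take two sequences $\lambda,\mu$ and put $H_n=G^\lambda_n-G^\mu_n$. By (8), all $H_n$ lie in $B$, and there is $k$ with
$$H_n=x'^{\,n-k}H_k\,y'^{\,n-k}\quad\text{for }n\geq k.$$
As $H_k\in B$, (10) shows that $(1-c)H_n=0$ for almost all $n$. As $(H_n)$ is left null, also $cH_n=0$ for almost all $n$. Hence almost all $H_n$ vanish.

Let $(G_n)$ be the family obtained for one fixed sequence. We have shown that, for every $\lambda$, formula (9) remains true with $G_n$ in place of $G_n^\lambda$. Put $E_n=G_n-G_{n+1}$. Given $I\subseteq\mathbb N$ with characteristic function $\chi$, take $\lambda_0=\chi(0)$ and $\lambda_n=\chi(n)-\chi(n-1)$ for $n\ge1$. Then
$$\sum_n\lambda_nP_n=e_I,\qquad\sum_n\lambda_nG_n=\sum_{n\in I}E_n,$$
and the proposition follows. $\square$

## 5. Proof of Theorem 1.1: the whole corona

*Step 1. Exact relations in $M(B)$.* Let $(E_n)$ be as in Proposition 4.1, and let $S',T'\in M(B)$ represent $\Phi([S]),\Phi([T])$. For $I,J\subseteq\mathbb N$ we have
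$$e_Ie_J=e_{I\cap J},\quad Se_I=e_{I+1}S,\quad Te_{I+1}=e_IT,\quad TSe_I=e_I,\quad STe_{I+1}=e_{I+1}.$$
The corresponding relations among $S'$, $T'$ and the sums of the $E_n$ hold modulo $B$. Apply Lemma 3.1 b) to the first relation and Lemma 3.1 a) to the other four. We obtain $N$ such that for all $k,l\geq N$
$$\begin{gathered}E_kE_l=\delta_{kl}E_k,\qquad S'E_k=E_{k+1}S',\qquad T'E_{k+1}=E_kT',\\ T'S'E_k=E_k,\qquad S'T'E_{k+1}=E_{k+1}.\end{gathered}\tag{11}$$

In particular, $E_N$ is an idempotent. It represents $\Phi([e_N])$, and $t_Ne_Ns_N=1$. So Lemma 3.3 gives $p,q\in M(B)$ with $qp=1$ and $pq=E_N$. Put
$$\alpha_n=S'^{\,n}p,\qquad\beta_n=qT'^{\,n}.$$
From $p=E_Np$, $q=qE_N$ and (11) we get, by induction on $n$,
$$\alpha_n=E_{N+n}\alpha_n,\qquad\beta_n=\beta_nE_{N+n},\qquad\beta_n\alpha_n=1,\qquad\alpha_n\beta_n=E_{N+n}.$$
Hence $(\alpha_n)$ is left null, $(\beta_n)$ is right null, and $\beta_m\alpha_n=\delta_{mn}$.

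*Step 2. Reduction to an isomorphism which matches the diagonals and the shifts.* Define
$$L=\sum_n\sigma_n\beta_n,\qquad\tilde L=\sum_n\alpha_n\tau_n.$$
Then $L\alpha_n=\sigma_n$, $\beta_n\tilde L=\tau_n$, $L\tilde L=1$, and $[\tilde LL]=\Phi([P_N])$. Since $S^NT^N=P_N$ and $T^NS^N=1$, the element $g_1=[L]\,\Phi([S^N])$ is a unit with inverse $\Phi([T^N])\,[\tilde L]$.

Put $\Psi=\mathrm{Ad}\,g_1\circ\Phi$. Using $S^Ne_IT^N=e_{I+N}$ and $S^NST^N=SP_N$, we find
$$\Psi([e_I])=\Big[\sum_{n\in I}L\alpha_n\beta_n\tilde L\Big]=[f_I],$$
$$\Psi([S])=[LS'\tilde LL\tilde L]=\Big[\sum_nL\alpha_{n+1}\tau_n\Big]=[S_B].$$

*Step 3. Proof of part a).* By Step 2, $\Psi$ maps the centralizer of Lemma 3.2 for $A$ onto the one for $B$. So there is a ring isomorphism $\theta\colon M(A)\to M(B)$ with
$$\Psi([\Delta(z)])=[\Delta_B(\theta(z))].$$
An element $z$ lies in $A$ if and only if $\Delta(z)e_0=s_0zt_0$ does, and likewise for $B$. As $\Psi([e_0])=[f_0]$, we conclude that $\theta(A)=B$.

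Set $g_2=\Psi([t_0])\,[\sigma_0]$. Since $\Psi([s_0t_0])=[\sigma_0\tau_0]$, this is a unit with inverse $[\tau_0]\,\Psi([s_0])$. Applying $\Psi$ to the identity $z=t_0\Delta(z)e_0s_0$, we get
$$\Psi([z])=\Psi([t_0])\,[\sigma_0\theta(z)\tau_0]\,\Psi([s_0])=g_2\,[\theta(z)]\,g_2^{-1}.$$
Thus $\Phi=\mathrm{Ad}(g_1^{-1}g_2)\circ Q(\theta)$.

*Step 4. Proof of part b).* If $\theta=\mathrm{Ad}\,h$, then $Q(\theta)$ is inner. Conversely, let $Q(\theta)=\mathrm{Ad}\,g$, and let $\gamma,\gamma'\in M(A)$ represent $g,g^{-1}$. The map
$$\rho(z)=\theta(z)-\gamma z\gamma'$$
sends $M(A)$ into $A$, and it preserves summable families and their sums.

For any sequence $(z_n)$ in $M(A)$, Lemma 3.1 a) shows that $\rho(s_nz_nt_n)=0$ for almost all $n$. Since the sequence is arbitrary, $\rho$ vanishes on the whole of $s_nM(A)t_n$ for almost all $n$. Fix such an $n$ for which also $t_n(\gamma'\gamma-1)=0$, and put
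$$h=\theta(t_n)\gamma s_n,\qquad h'=t_n\gamma'\theta(s_n).$$
For every $z\in M(A)$ we have $\theta(z)=\theta(t_n)\theta(s_nzt_n)\theta(s_n)=hzh'$. In particular $hh'=1$. Finally,
$$h'h=t_n\gamma'\theta(s_nt_n)\gamma s_n=(t_n\gamma'\gamma s_n)^2=1.$$
Hence $\theta=\mathrm{Ad}\,h$, and Theorem 1.1 is proved. $\square$

## 6. The case of suspensions

*Proof of Theorem 1.2.* Apply Theorem 1.1 to $M_\infty(R)$ and $M_\infty(R')$. Together with Proposition A.1 of the Appendix, it gives the equivalence of i) and ii), and the isomorphism $\mathrm{Out}\,\Sigma R\cong\mathrm{Pic}\,R$. Clearly ii) implies iii).

Assume iii). Put $Q=\Sigma R'$ and let $P$ be an invertible $\Sigma R$–$Q$-bimodule. Splitting $\mathbb N$ into even and odd numbers shows that a suspension is isomorphic to its double as a right module over itself. Thus $Q\cong Q\oplus Q$. Since $\mathrm{End}_Q(P)\cong\Sigma R$, also $P\cong P\oplus P$ as right $Q$-modules.

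As $P$ is a progenerator, it follows that each of $P$ and $Q$ is a direct summand of the other. Writing $P\cong Q\oplus X$, we get $P\cong Q\oplus Q\oplus X\cong Q\oplus P$. Symmetrically, $Q\cong P\oplus Q$. So $P\cong Q$ and $\Sigma R\cong\mathrm{End}_Q(Q)\cong\Sigma R'$, which is ii).

For $R=R'$ we have just seen that every invertible bimodule over $\Sigma R$ is free of rank one as a right module. It is therefore the regular bimodule twisted by an automorphism, and this automorphism is unique up to an inner one. Hence $\mathrm{Pic}\,\Sigma R\cong\mathrm{Out}\,\Sigma R$. $\square$

## 7. Derivations and groups of units

A derivation $\partial$ of $A$ extends uniquely to $M(A)$, by $\partial(z)a=\partial(za)-z\partial(a)$. It therefore induces a derivation of $Q(A)$.

**Corollary 7.1.** *If $A$ is stable and $\sigma$-unital, every derivation of $Q(A)$ is the sum of an inner derivation and one induced by a derivation of $A$.*

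*Proof.* Adjoin a central element $\xi$ with $\xi^2=0$. The ring $A[\xi]=A\oplus A\xi$ is stable and $\sigma$-unital, with multiplier ring $M(A)[\xi]$ and corona $Q(A)[\xi]$. A derivation $\delta$ of $Q(A)$ defines the automorphism
$$\Phi(a+b\xi)=a+(b+\delta(a))\xi$$
of this corona. Write $\Phi=\mathrm{Ad}\,g\circ Q(\theta)$ by Theorem 1.1 a).

The last assertion of Lemma 3.2 gives $\theta(\xi)=\xi$. So $\theta$ reduces modulo $\xi$ to an automorphism $\theta_0$ of $A$, and $Q(\theta_0)$ is inner. By Theorem 1.1 b), $\theta_0=\mathrm{Ad}\,h$. Replacing $\theta$ by $\mathrm{Ad}\,h^{-1}\circ\theta$ and $g$ by $g[h]$, we may assume $\theta_0=\mathrm{id}$.

Then $\theta(a)=a+\partial(a)\xi$ for a derivation $\partial$ of $A$, and $g=(1+q\xi)g_0$ with $q\in Q(A)$ and $g_0$ central in $Q(A)$. Comparing coefficients of $\xi$ gives $\delta(a)=\partial(a)+qa-aq$ for $a\in Q(A)$. $\square$

For the groups of units we use the following part of a theorem of I. Golubchik [Go]. If $Q,Q'$ are unital rings and $GL_4(Q)\cong GL_4(Q')$, then there are central idempotents $e\in M_4(Q)$ and $e'\in M_4(Q')$ such that $eM_4(Q)$ is isomorphic to $e'M_4(Q')$ and $(1-e)M_4(Q)$ is anti-isomorphic to $(1-e')M_4(Q')$.

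**Corollary 7.2.** *The groups $(\Sigma R)^\times$ and $(\Sigma R')^\times$ are isomorphic if and only if there are decompositions $R=R_1\times R_2$ and $R'=R'_1\times R'_2$, with zero factors allowed, such that $R_1$ is Morita equivalent to $R'_1$ and $R_2$ is Morita equivalent to $(R'_2)^{\mathrm{op}}$.*

*Proof.* Suspension commutes with finite products, and transposition identifies $\Sigma(R^{\mathrm{op}})$ with $(\Sigma R)^{\mathrm{op}}$. A ring and its opposite have isomorphic groups of units. So the condition is sufficient by Theorem 1.2.

Conversely, every suspension $Q$ satisfies $Q\cong M_4(Q)$, so Golubchik's theorem applies. By Lemma 3.2, the central idempotents of $\Sigma R$ and $\Sigma R'$ come from $R$ and $R'$. We obtain decompositions with $\Sigma R_1\cong\Sigma R'_1$ and $\Sigma R_2\cong\Sigma((R'_2)^{\mathrm{op}})$. Theorem 1.2 finishes the proof. $\square$

## Appendix: on isomorphisms of the rings $M_\infty(R)$

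The facts recorded here belong to classical Morita theory; compare [St], [HRS], [AH]. We include a proof in the form used above.

**Proposition A.1.** *Unital rings $R,R'$ are Morita equivalent if and only if $M_\infty(R)\cong M_\infty(R')$. Moreover, $\mathrm{Out}\,M_\infty(R)\cong\mathrm{Pic}\,R$.*

*Proof.* Put $A=M_\infty(R)$ and $B=M_\infty(R')$. Denote the matrix units of both rings by $\varepsilon_{ij}$, put $\varepsilon=\varepsilon_{00}$, and identify $R$ and $R'$ with $\varepsilon A\varepsilon$ and $\varepsilon B\varepsilon$.

For an isomorphism $\theta\colon A\to B$, each of the idempotents $\varepsilon$ and $\theta(\varepsilon)$ generates $B$ as an ideal. Hence
$$X_\theta=\theta(\varepsilon)B\varepsilon$$
is an invertible $R$–$R'$-bimodule. Its inverse is $\varepsilon B\theta(\varepsilon)$, and the pairings are given by multiplication.

Conversely, an invertible bimodule has the form $X=eR'^{\,n}$, where $e\in M_n(R')$ is a full idempotent and $R\cong eM_n(R')e$. Let $E=\mathrm{diag}(e,e,\dots)\in M(B)$, so that $A\cong EBE$. A relation $1=\sum_{i=1}^ka_ieb_i$ in $M_n(R')$ gives block diagonal matrices $\alpha,\beta$ with $\alpha E\beta=1$. Take $p,q$ as in Lemma 3.3. Then $z\mapsto qzp$ is an isomorphism $EBE\to B$, and the resulting $\theta\colon A\to B$ satisfies $X_\theta\cong X$.

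Now let $R=R'$. The map $a\otimes b\mapsto\theta(a)b$ is an isomorphism $X_\eta\otimes_RX_\theta\to X_{\theta\eta}$. So $\theta\mapsto X_\theta^{-1}$ is a surjective homomorphism $\mathrm{Aut}\,A\to\mathrm{Pic}\,R$. If $\theta=\mathrm{Ad}\,h$, then $X_\theta=h\varepsilon A\varepsilon\cong R$.

Suppose conversely that $X_\theta\cong R$, and let $a\in X_\theta$ correspond to $1$. Then $\theta(r)a=ar$ for $r\in R$. The dual generator $b\in\varepsilon A\theta(\varepsilon)$ satisfies $ba=\varepsilon$ and $ab=\theta(\varepsilon)$. The multipliers
$$h=\sum_i\theta(\varepsilon_{i0})\,a\,\varepsilon_{0i},\qquad h'=\sum_i\varepsilon_{i0}\,b\,\theta(\varepsilon_{0i})$$
are mutually inverse, and $h\,\varepsilon_{i0}r\varepsilon_{0j}\,h'=\theta(\varepsilon_{i0}r\varepsilon_{0j})$ for all $i,j,r$. Hence $\theta=\mathrm{Ad}\,h$. $\square$
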